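\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr D}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sq}{\mathbb S}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\smallskip\par\noindent\textsc{#1.}}

\begin{document}

\title[Large diagonals in any number of parameters]{Operators with large diagonal on
multi-parameter Haar system spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the identity factors through every operator with large diagonal on every Haar system
Hardy space with finitely many parameters. Each variable may carry any rearrangement invariant norm,
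with or without a square function. If the diagonal entries have modulus at least $\delta$, the
factorization constant is $(1+\eta)/\delta$ for any $\eta>0$, and $1/\delta$ is a lower bound in
general. The same holds in the square function spaces $H^{p_1}(\cdots(H^{p_d}))$ for the whole range
$1\le p_k\le\infty$, including the non-separable ones. As a by-product, $L^1(H^1)$, $H^1(L^1)$ and
all separable mixed-norm Lebesgue spaces are primary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Scalars may be real or complex, and operators on Banach spaces are bounded and linear. Let $Z$ be a
Banach space with a distinguished biorthogonal system $(e_n,e_n^*)$, and let $T$ be an operator on
$Z$. We use the following terminology.
\begin{itemize}
\item $T$ has \emph{$\delta$-large diagonal}, where $\delta>0$, if $|e_n^*(Te_n)|\ge\delta$ for all
  $n$.
\item The identity $I_Z$ \emph{factors through $T$ with constant $C$} if $I_Z=STR$ for some
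  operators $R,S$ on $Z$ with $\|R\|\|S\|\le C$.
\end{itemize}

\begin{que}\label{que}
Is a large diagonal enough to make $T$ a factor of $I_Z$, and if so, with which constant?
\end{que}

The example $T=\delta I_Z$ shows that no constant below $1/\delta$ is possible. Laustsen, Lechner
and M\"uller~\cite{LLM} raised the question for unconditional bases and gave a counterexample. They
also extended Andrew's theorem~\cite{A} on $L^p$ by proving that the answer is positive, with
constant $(1+\eta)/\delta$, for the bi-parameter Haar system in $H^p(H^q)$, $1\le p,q<\infty$.

Positive answers have since been found for the non-separable space $SL^\infty$ by Lechner~\cite{L},
and for $L^1$, $L^1([0,1]^2)$ and the reflexive mixed-norm Lebesgue spaces by Lechner, Motakis,
M\"uller and Schlumprecht~\cite{LMMS1}. After work of Navoyan~\cite{N}, Lechner and
Speckhofer~\cite{LS} settled all \emph{one-parameter} Haar system Hardy spaces except $C(\Delta)$,
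the space of continuous functions on the Cantor set. For general \emph{bi-parameter} Haar system
Hardy spaces, the factorization theorems of~\cite{LMMS3} apply to Haar multipliers only.

We prove three results.
\begin{itemize}
\item Question~\ref{que} has a positive answer, with constant $(1+\eta)/\delta$, in every Haar
  system Hardy space with any finite number of parameters. The Haar system need not be
  unconditional, and the Rademacher functions need not be weakly null.
\item The same is true in the non-separable multi-parameter square function spaces. These include
  the limiting cases $p=\infty$ and $q=\infty$, which were left aside in~\cite{LLM}.
\item Every such separable space with at most one square function variable, and with an $L^p$ norm
  in the outermost variable, is primary. This settles the cases $L^1(H^1)$ and $H^1(L^1)$ asked
  about in~\cite{LMMS3}.
\end{itemize}
Section~\ref{sec:main} contains the statements. Sections~\ref{sec:tools} and~\ref{sec:reduction}
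develop the tools, and Sections~\ref{sec:proof} and~\ref{sec:other} give the proofs.

\section{The answer to Question~\ref{que} is positive in all Haar system Hardy
spaces}\label{sec:main}

\noindent
Let $\D$ be the set of dyadic intervals in $[0,1)$, and let $\D_n$ consist of those of length
$2^{-n}$. For $I\in\D_n$ we write $\lev I=n$, denote the left and right halves of $I$ by $I^+$ and
$I^-$, and put $h_I=\one_{I^+}-\one_{I^-}$. The Rademacher functions are $r_n=\sum_{I\in\D_n}h_I$.
For a dyadic rectangle $Q=\prod_kI_k$ let $h_Q=\bigotimes_kh_{I_k}$. A \emph{dyadic set} is a finite
union of dyadic intervals. A \emph{step function} is one that is constant on the cells of a finite
partition into dyadic rectangles. We write $\langle f,g\rangle=\int fg$.

An \emph{r.i.\ norm} is a norm $X$ on the step functions on $[0,1)$ such that $\|u\|_X$ depends only
on the distribution of $|u|$, and $\|1\|_X=1$. Fix $d\ge1$, r.i.\ norms $X_1,\dots,X_d$ and a set
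$H\subset\{1,\dots,d\}$. For a step function $G$ on $[0,1)^d$ put
\[
  \|G\|_{\mathbf X}=\bigl\|\cdots\|G(x_1,\dots,x_d)\|_{X_d(x_d)}\cdots\bigr\|_{X_1(x_1)}.
\]
The $x_k$ with $k\in H$ are the \emph{Hardy variables}. The others are the \emph{Lebesgue
variables}. We denote their indices by $k_1<\dots<k_m$ and write $y_s=x_{k_s}$, so that $y_1$ is the
outermost of them.

Let $V_k$ be the span of $\{h_I:I\in\D\}$ if $k\in H$, and the space of all step functions
otherwise. Each $f\in V=V_1\otimes\dots\otimes V_d$ is a finite sum
$f=\sum_{K\in\D^H}h_K\otimes u_K$, where the $u_K$ are step functions of the Lebesgue variables. Set
\[
  \Sq f=\Bigl(\sum_{K\in\D^H}\one_K\,|u_K|^2\Bigr)^{1/2},\qquad \|f\|=\|\Sq f\|_{\mathbf X}.
\]
A product over an empty set of variables is read as a single rectangle with Haar function $1$ and
measure $1$. In particular $\Sq f=|f|$ if $H=\emptyset$. The completion $Z$ of $V$ is a
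\emph{$d$-parameter Haar system Hardy space}.

For $d=2$, $X_1=L^p$ and $X_2=L^q$, the four choices of $H$ give $H^p(H^q)$, $H^p(L^q)$, $L^p(H^q)$
and $L^p(L^q)$. A Lebesgue variable with the norm of $L^\infty$ gives $C(\Delta)$.

\begin{thm}\label{thm:main}
Let $Z$ be a $d$-parameter Haar system Hardy space, let $\delta,\eta>0$, and let $T$ be an operator
on $Z$ such that
\begin{equation}\label{eq:large}
  |\langle Th_Q,h_Q\rangle|\ge\delta|Q|,\qquad Q\in\D^d.
\end{equation}
Then $I_Z$ factors through $T$ with constant $(1+\eta)/\delta$.
\end{thm}

The definitions in~\cite{LS,LMMS3} use Rademacher averages in place of $\Sq$, which gives an
equivalent norm by Khintchine's inequality. They also consider the closure $Z^0$ of
$V^0=\operatorname{span}\{h_Q:Q\in\D^d\}$. Subtracting the mean in each Lebesgue variable defines a
projection $P$ of $Z$ onto $Z^0$ with $\|P\|\le2^m$. Applying Theorem~\ref{thm:main} to $TP$ gives
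the result for operators $T$ on $Z^0$, with the constant multiplied by $4^m$.

For $\bar p\in[1,\infty]^d$, let $\widehat H^{\bar p}$ be the space of all formal series
$f=\sum_{Q\in\D^d}a_Qh_Q$ with
\[
  \|f\|=\Bigl\|\Bigl(\sum_Q|a_Q|^2\one_Q\Bigr)^{1/2}\Bigr\|_{L^{p_1}(\cdots(L^{p_d}))}<\infty.
\]
It is non-separable as soon as some $p_k$ is infinite. For $d=1$ and $p_1=\infty$ it is $SL^\infty$.

\begin{thm}\label{thm:nonsep}
The conclusion of Theorem~\ref{thm:main} holds for $Z=\widehat H^{\bar p}$, for every $d$ and every
$\bar p\in[1,\infty]^d$.
\end{thm}

Recall that $Z$ is \emph{primary} if, whenever $Z=Y_1\oplus Y_2$, one of the summands is isomorphic
to $Z$.

\begin{thm}\label{thm:primary}
Let $Z$ be a $d$-parameter Haar system Hardy space with at most one Hardy variable. For each
operator $T$ on $Z$ and each $\eta>0$, the identity factors through $T$ or through $I_Z-T$ with
constant $2+\eta$. If $X_1=L^p$ for some $1\le p\le\infty$, then $Z$ is primary and isomorphic to
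$Z^0$.
\end{thm}

Thus $L^1(H^1)$, $H^1(L^1)$ and all the spaces $L^{p_1}(\cdots(L^{p_d}))$ with $1\le p_k<\infty$ are
primary. The two-parameter Lebesgue cases were known. They are due to Capon~\cite{C} for $L^p(L^q)$
with $1<p,q<\infty$, to the authors of~\cite{LMMS2} for $L^1(L^p)$, and to A.~and
P.~Acuaviva~\cite{AA} for $L^p(L^1)$. M\"uller~\cite{Mu} proved that $H^1(H^1)$ is primary.

Two matters are left open here. We do not treat non-separable spaces with a Lebesgue variable, such
as $L^p(L^\infty)$. Nor do we decide whether $H^p(H^1)$ is primary for $1<p<\infty$.

Several ingredients of the proofs come from earlier work. The block bases are of Gamlen--Gaudet
type~\cite{GG}, with random signs as in~\cite{LLM,LS,LMMS3}. Iterated ultrafilter limits of the
diagonal were used in~\cite{LMMS3} to reduce bi-parameter multipliers, and
Theorem~\ref{thm:reduction} extends that reduction to arbitrary operators. Describing an operator by
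pointwise densities goes back to Enflo and Maurey~\cite{Ma}. Block bases that are products only
locally go back to Capon~\cite{C}.

\section{Admissible operators and block bases}\label{sec:tools}

\subsection{Basic facts and notation}

An r.i.\ norm is monotone, because $|u|\le|v|$ makes $u$ a convex combination of step functions of
modulus $|v|$. Hence $\|\cdot\|_{\mathbf X}$ is monotone. It is also unchanged when the intervals of
$\D_N$ are permuted in the variable $x_k$, even if the permutation is a step function of
$x_1,\dots,x_{k-1}$.

For $n\in\mathbb N_0^H$, let $\Delta_nf$ be the sum of those terms $h_K\otimes u_K$ for which the
sides of $K$ have the levels $n$. Then $\Sq f=(\sum_n|\Delta_nf|^2)^{1/2}$. Let $\mathbb A$ be the
operator that averages, in one variable, over the cells of a finite partition into dyadic sets. It
is a convex combination of permutations, so it is contractive for $\|\cdot\|_{\mathbf X}$. If it
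commutes with every $\Delta_n$, then $\Sq\mathbb Af\le\mathbb A\Sq f$. Therefore
\begin{equation}\label{eq:avg}
  \|\mathbb Af\|\le\|f\|\qquad\text{whenever $\mathbb A$ commutes with every $\Delta_n$.}
\end{equation}
In particular, the operators $P_N$ that average over $\D_N$ in all variables are contractions, and
they converge strongly to $I_Z$. For $g\in V$ put
$\|g\|_*=\sup\{|\langle f,g\rangle|:f\in V,\ \|f\|\le1\}$. It follows that
\begin{equation}\label{eq:norming}
  \|f\|=\sup\{|\langle f,g\rangle|:g\in V,\ \|g\|_*\le1\},\qquad f\in Z.
\end{equation}

Let $X_k'$ be the r.i.\ norm dual to $X_k$. For $u\in V_k$, let $\|u\|_k$ and $\|u\|_k'$ be the
norms in $X_k$ and $X_k'$ of the square function of $u$ if $k\in H$, and of $u$ itself otherwise.
The Cauchy--Schwarz and H\"older inequalities, and averaging over $L\in\D$, give
\begin{equation}\label{eq:tensor}
  \Bigl\|\bigotimes_ku_k\Bigr\|=\prod_k\|u_k\|_k,\qquad
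  \Bigl\|\bigotimes_kv_k\Bigr\|_*\le\prod_k\|v_k\|_k',\qquad
  \|h_L\|_k\|h_L\|_k'=|L|.
\end{equation}
A sum of disjointly supported Haar functions with coefficients of modulus at most $1$ has both of
these norms at most $1$.

A bilinear form $\beta$ on $V\times V$ is \emph{bounded} if
$\|\beta\|=\sup|\beta(f,g)|/(\|f\|\|g\|_*)$ is finite. A \emph{$k$-form with bound $C$} is a
bilinear form $\gamma$ on $V_k\times V_k$ with $|\gamma(u,v)|\le C\|u\|_k\|v\|_k'$.

\subsection{Embeddings and projections}

We call a linear map $B:V\to V$ \emph{admissible} if it has a transpose $B^t:V\to V$ with respect to
$\langle\cdot,\cdot\rangle$, and both $B$ and $B^t$ are contractions. Then both extend to $Z$, and
$\|Bg\|_*\le\|g\|_*$. Products of admissible maps are admissible.

\begin{lem}\label{lem:adm}
The following maps are admissible.
\begin{enumerate}[(a)]
\item $W(h_K\otimes u)=h_K\otimes\psi_Ku$, where each $\psi_K$ is a step function of the Lebesgue
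  variables with $|\psi_K|\le1$.
\item Let $0\le s<m$ and $N_1<N_2<\cdots$. For $y=(y_1,\dots,y_s)$ let $\phi_{i,y}$ be a permutation
  of $\D_{N_i}$ which is a step function of $y$. Assume that
  $\phi_{i+1,y}(L')\subset\phi_{i,y}(L)$ whenever $L'\subset L$. Define
  $U_y\one_L=\one_{\phi_{i,y}(L)}$ for $L\in\D_{N_i}$, and let $U$ act as $U_y$ in the variable
  $y_{s+1}$.
\item Let $n_0<n_1<\cdots$ and $\rho_j=\sum_{L\in\D_{n_j}}\varepsilon_Lh_L$ with
  $\varepsilon_L\in\{0,\pm1\}$. Define
  \begin{equation}\label{eq:blocks}
    E_{[0,1)}=[0,1),\qquad E_{I^\pm}=E_I\cap\{\rho_j=\pm1\},\qquad b_I=\one_{E_I}\rho_j
    \qquad(I\in\D_j),
  \end{equation}
  and let $B$ act in one variable $x_k$ by $1\mapsto1$ and $h_I\mapsto b_I$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we have $W^t=W$ and $\Sq Wf\le\Sq f$. In (b) we have $U^t=U^{-1}$ and $\Sq Uf=U\Sq f$. Since
$y_1,\dots,y_s$ lie outside $y_{s+1}$ in the iterated norm, $U$ is an isometry of $V$ onto $V$.

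For (c), note that $b_I$ is the sum of the $\varepsilon_Lh_L$ with $L\in\D_{n_j}$ and
$L\subset E_I$. Suppose first that no $\varepsilon_L$ vanishes. Then $|E_I|=|I|$,
$B\one_I=\one_{E_I}$ and $\Sq Bf=B\Sq f$, so $B$ is an isometry. A step function is orthogonal to
all but finitely many $b_I$, so $B^t$ maps $V$ into $V$. For given $f$ and large $N$, the function
$BB^tf$ is the average of $f$ over the partition $\{E_I:I\in\D_N\}$. This averaging is the
orthogonal projection onto the span of $1$ and the $b_I$ with $\lev I<N$. It commutes with every
$\Delta_n$, because each $b_I$ lies in a single level. By~\eqref{eq:avg},
$\|B^tf\|=\|BB^tf\|\le\|f\|$.

In general, let $\widehat B$ be the map obtained by replacing each vanishing $\varepsilon_L$ with
$1$. Let $D$ be the Haar multiplier in $x_k$ which annihilates $h_J$ if $J$ is contained in an
interval $L$ with $\varepsilon_L=0$, and which fixes $1$ and all other Haar functions. Then
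$B=D\widehat B$ and $D^t=D$. On the range of $P_N$, the map $D$ averages over the maximal such $L$
of level below $N$ and changes nothing elsewhere. So $D$ is a contraction by~\eqref{eq:avg}.
\end{proof}

\subsection{Random signs and weak limits}

\begin{lem}\label{lem:var}
Let $\gamma$ be a $k$-form with bound $C$. Let $\mathscr P$ be a finite family of disjoint dyadic
intervals of length at most $2^{-N}$, and let $\rho=\sum_{L\in\mathscr P}\varepsilon_Lh_L$ with
independent symmetric signs. If $E$ and $E'$ are unions of intervals in $\D_N$, then
\[
  \mathbb E\Bigl|\gamma(\one_E\rho,\one_{E'}\rho)
  -\sum_{L\in\mathscr P,\,L\subset E\cap E'}\gamma(h_L,h_L)\Bigr|^2\le2C^22^{-N/2}.
\]
\end{lem}

\begin{proof}
The left side is at most $2\Sigma$, where
\[
  \Sigma=\sum_{L,L'\in\mathscr P}|\gamma(h_L,h_{L'})|^2
  =\mathbb E\sum_{L\in\mathscr P}|\gamma(h_L,\rho)|^2.
\]
Fix $J\in\D_N$. For every choice of signs we have $\sum_L|\gamma(h_L,\rho)|\le C$ and
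$|\gamma(h_L,\rho)|\le C\|h_J\|_k$. Hence $\Sigma\le C^2\|h_J\|_k$. By symmetry also
$\Sigma\le C^2\|h_J\|_k'$. Take the geometric mean and use~\eqref{eq:tensor}.
\end{proof}

The zero coefficients allowed in the next lemma replace the usual assumption that the Rademacher
functions are weakly null.

\begin{lem}\label{lem:net}
Fix $k$ and a free ultrafilter $\U$ on $\mathbb N$. There is a net of pairs $(n,\rho)$, with
$\rho=\sum_{L\in\D_n}\varepsilon_Lh_L$ and $\varepsilon_L\in\{0,\pm1\}$, along which $n\to\infty$
and the following hold for all dyadic sets $E,E'$ and all $k$-forms $\gamma$:
\begin{enumerate}[(i)]
\item $\gamma(\one_E\rho,v)\to0$ and $\gamma(u,\one_E\rho)\to0$ for all $u,v\in V_k$;
\item $\gamma(\one_E\rho,\one_{E'}\rho)\to
  \lim_{n\to\U}\sum_{L\in\D_n,\,L\subset E\cap E'}\gamma(h_L,h_L)$;
\item $\mu(E\cap\{\rho=\pm1\})\to\mu(E)/2$ for every measure $\mu$ with bounded density.
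\end{enumerate}
\end{lem}

\begin{proof}
It suffices to meet finitely many of these requirements up to a given error, with $n$ arbitrarily
large. Then (i) and (iii) involve finitely many functionals $\ell$, namely $\gamma(\cdot,v)$,
$\gamma(u,\cdot)$ and integration against $\mu$. Each satisfies $\sum_{L\in\D_n}|\ell(h_L)|=O(1)$.

Put $\varepsilon_L=0$ if $|\ell(h_L)|>1/n$ for one of these functionals. This happens for $O(n)$
intervals. Choose the remaining signs at random. Then
\[
  \mathbb E|\ell(\one_E\rho)|^2=O(1/n),\qquad |\{\rho=0\}|=O(n2^{-n}).
\]
Since $2\cdot\one_{\{\rho=\pm1\}}=1\pm\rho-\one_{\{\rho=0\}}$, the requirements in (i) and (iii) are
met with probability tending to $1$. The omitted intervals contribute $O(n2^{-n})$ to the sum in
(ii). By Lemma~\ref{lem:var}, the requirements in (ii) are also met with probability close to $1$,
provided that $n$ is large and lies in a suitable member of $\U$.
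\end{proof}

\section{Reduction to a multiplier in the Hardy variables}\label{sec:reduction}

\subsection{Iterated limits of the diagonal}

Fix a bounded form $\beta$ and free ultrafilters $\U_1,\dots,\U_d$ on $\mathbb N$. Let $\tau$ be a
list of distinct indices, let $u,v\in\bigotimes_{k\notin\tau}V_k$, and let $E=\prod_{k\in\tau}E_k$
be a product of dyadic sets. We define $\Lambda_\tau(u,v;E)$ recursively. For the empty list it is
$\beta(u,v)$, and
\begin{equation}\label{eq:Lambda}
  \Lambda_{(k,\tau)}(u,v;E_k\times E)
  =\lim_{n\to\U_k}\sum_{L\in\D_n,\,L\subset E_k}\Lambda_\tau(h_L\otimes u,h_L\otimes v;E).
\end{equation}
Thus the limit in the last variable of the list is taken first. The quantity $\Lambda_\tau$ is
bilinear in $u,v$ and additive in each factor of $E$. By~\eqref{eq:tensor},
\begin{equation}\label{eq:Lbound}
  \Bigl|\Lambda_\tau\Bigl(\bigotimes_{k\notin\tau}u_k,\bigotimes_{k\notin\tau}v_k;E\Bigr)\Bigr|
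  \le\|\beta\|\,|E|\prod_{k\notin\tau}\|u_k\|_k\|v_k\|_k'.
\end{equation}
If $\tau$ contains all the indices, we write $\lambda_\tau$ for the value at $E=[0,1)^d$.

Put $\kappa_s=(k_s,\dots,k_1)$. Order the indices by taking first those in $H$, in their natural
order, and then $k_m,\dots,k_1$. Using this order on the second entry, order the pairs
$(j,k)\in\mathbb N_0\times\{1,\dots,d\}$ lexicographically. For a rectangle $Q=\prod_{k\in F}I_k$,
let $\tau(Q)$ list the indices $k\in F$ in the order of the pairs $(\lev I_k,k)$.

\subsection{The reduction theorem}

\begin{thm}\label{thm:reduction}
Define $M:V\to V$ by
\[
  M(h_K\otimes u)=\lambda_{(\tau(K),\kappa_m)}\,h_K\otimes u,\qquad K\in\D^H.
\]
For each $\theta>0$ there is an admissible map $B$ such that
\[
  |\beta(Bf,Bg)-\langle Mf,g\rangle|\le\theta\|f\|\|g\|_*,\qquad f,g\in V.
\]
\end{thm}

\begin{proof}
We construct functions $\rho^k_j$ as in Lemma~\ref{lem:adm}(c), one at a time, in the order of the
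pairs $(j,k)$. They determine sets $E_I^k$ and blocks $b_I^k$ by~\eqref{eq:blocks}. A choice of the
first $t$ of these functions is a \emph{history of length $t$}. An infinite history gives an
admissible map $B_1$ with $B_1h_{\prod I_k}=\bigotimes_kb^k_{I_k}$, namely the product of the $d$
maps from Lemma~\ref{lem:adm}(c).

\step{Part 1: The form attached to a history}
Consider a history of length $t$, and let $j_k$ be the number of functions already chosen in the
variable $x_k$. We define a form $\beta_t$ on $V^0\times V^0$. For $Q=\prod I_k$ and
$Q'=\prod I_k'$ let
\[
  F=\{k:\max(\lev I_k,\lev I_k')\ge j_k\}.
\]
Put $\beta_t(h_Q,h_{Q'})=0$ if $I_k\ne I_k'$ for some $k\in F$. Otherwise, for $k\in F$ let
$J_k\in\D_{j_k}$ be the interval containing $I_k$, let $\tau=\tau(\prod_{k\in F}I_k)$, and put
\begin{equation}\label{eq:betat}
  \beta_t(h_Q,h_{Q'})=\Bigl(\prod_{k\in F}\frac{|I_k|}{|J_k|}\Bigr)\,
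  \Lambda_\tau\Bigl(\bigotimes_{k\notin F}b^k_{I_k},\bigotimes_{k\notin F}b^k_{I_k'};
  \prod_{k\in F}E^k_{J_k}\Bigr).
\end{equation}
Three properties follow from the definition.
\begin{enumerate}[(1)]
\item $\beta_0(f,g)=\langle M_0f,g\rangle$, where $M_0h_Q=\lambda_{\tau(Q)}h_Q$.
\item Given $f,g\in V^0$, there is $t_0$ such that $\beta_t(f,g)=\beta(B_1f,B_1g)$ for all
  $t\ge t_0$ and all infinite histories.
\item For fixed $t$, the forms $\beta_t$ of all histories lie in one finite-dimensional vector
  space.
\end{enumerate}
For (3), divide \eqref{eq:betat} by $\prod_{k\in F}|I_k|$. The result depends on $Q,Q'$ only through
$F$, $\tau$, the $J_k$ with $k\in F$, and the pairs $(I_k,I_k')$ with $k\notin F$. There are
finitely many possibilities for these data.

\step{Part 2: Adding one function}
Fix a history of length $t$, and let $(j,k)$ be the next pair, so that $j=j_k$. Let
$\rho=\rho^k_j$ run through the net of Lemma~\ref{lem:net} for $\U_k$. We claim that
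\begin{equation}\label{eq:entry}
  \beta_{t+1}(h_Q,h_{Q'})\to\beta_t(h_Q,h_{Q'}),\qquad Q,Q'\in\D^d.
\end{equation}
Let $F$ be as above, for time $t$. We may assume that $I_l=I_l'$ for $l\in F\setminus\{k\}$, since
otherwise both sides vanish. Put $a=\max(\lev I_k,\lev I_k')$. If $a<j$, the two sides are equal.

If $a=j$, then $k$ leaves $F$ at time $t+1$. By~\eqref{eq:Lbound}, the left side
of~\eqref{eq:entry} is $\gamma(b^k_{I_k},b^k_{I_k'})$ for a $k$-form $\gamma$ that does not depend
on $\rho$. If just one of $I_k,I_k'$ has level $j$, this tends to $0$ by Lemma~\ref{lem:net}(i). If
both have level $j$, we apply Lemma~\ref{lem:net}(ii). For $I_k\ne I_k'$ the sets $E^k_{I_k}$ and
$E^k_{I_k'}$ are disjoint, and the limit is $0$. For $I_k=I_k'$ the limit is~\eqref{eq:betat},
by~\eqref{eq:Lambda}. Here we use that $k$ is the first entry of $\tau$, because $(j,k)$ is the
first pair not yet treated.

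If $a>j$, then $F$ does not change, and both sides vanish unless $I_k=I_k'$. In that case
$I_k\subset J_k^\pm$ for one choice of sign. By~\eqref{eq:Lbound}, there is a measure $\mu$ with
bounded density, independent of $\rho$, such that the two sides of~\eqref{eq:entry} are
\[
  2\mu\bigl(E^k_{J_k}\cap\{\rho=\pm1\}\bigr)\qquad\text{and}\qquad\mu(E^k_{J_k}).
\]
Lemma~\ref{lem:net}(iii) completes the proof of~\eqref{eq:entry}.

\step{Part 3: Choice of the history}
Fix $f,g\in V^0$. By (2), the estimate $|\beta_t(f,g)|\le\|\beta\|\|f\|\|g\|_*$ holds for all long
histories. By~\eqref{eq:entry} and downward induction on $t$, it holds for all histories. So every
$\beta_t$ is a bounded form on $V^0\times V^0$.

By (3), the net in Part~2 and its limit lie in a finite-dimensional space of bounded forms. On such
a space, entrywise convergence is the same as norm convergence. We can therefore extend any history
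of length $t$ so that $\|\beta_{t+1}-\beta_t\|\le\theta2^{-t-1}$. Doing so for $t=0,1,\dots$ and
using (1) and (2), we obtain an admissible map $B_1$ with
\begin{equation}\label{eq:B1}
  |\beta(B_1f,B_1g)-\langle M_0f,g\rangle|\le\theta\|f\|\|g\|_*,\qquad f,g\in V^0.
\end{equation}
If $m=0$, then $V=V^0$ and $M=M_0$, and we take $B=B_1$.

\step{Part 4: Raising the frequencies of the Lebesgue variables}
Let $m\ge1$. The numbers
\[
  q(s,i)=(m+1)i+s-1,\qquad 1\le s\le m+1,\quad i\ge0,
\]
are distinct. Let $\Theta$ be the unital multiplicative linear map on the step functions of
$y_1,\dots,y_m$ that is determined by
\[
  \Theta\bigl(r_i(y_s)\bigr)=\prod_{l=1}^sr_{q(s,i)}(y_l).
\]
The map $h_K\otimes u\mapsto h_K\otimes\Theta u$ is admissible. Indeed, first apply in each $y_s$
the map of Lemma~\ref{lem:adm}(c) with $\rho_i=r_{q(s,i)}$. Then, for each $s\ge2$, apply the map of
Lemma~\ref{lem:adm}(b) that reverses the binary digit $r_{q(s,i)}(y_s)$ wherever
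$\prod_{l<s}r_{q(s,i)}(y_l)=-1$, for every $i$.

Let $j(K)$ be the largest level of a side of $K$, with $j(K)=0$ if $H=\emptyset$. Put
\[
  B_2(h_K\otimes u)=h_K\otimes\Bigl(\prod_{l=1}^mr_{q(m+1,j(K))}(y_l)\Bigr)\Theta u.
\]
By Lemma~\ref{lem:adm}(a), $B_2$ is admissible. It preserves $\langle\cdot,\cdot\rangle$, so
$B_2^tB_2$ is the identity.

The space $V$ is spanned by the functions $f=h_K\otimes\prod_s\prod_{i\in C_s}r_i(y_s)$, where the
$C_s$ are finite sets. For such $f$ we have $B_2f=h_K\otimes\prod_l\prod_{a\in A_l}r_a(y_l)$, where
\[
  A_l=\{q(m+1,j(K))\}\cup\{q(s,i):l\le s\le m,\ i\in C_s\}.
\]
The function $\prod_{a\in A_l}r_a$ is a combination of Haar functions of level $\max A_l$, and
\[
  \max A_1\ge\dots\ge\max A_m\ge j(K).
\]
Hence $B_2f$ is a combination of functions $h_Q$ with $\tau(Q)=(\tau(K),\kappa_m)$. It follows that
$B_2V\subset V^0$ and $M_0B_2=B_2M$. Apply~\eqref{eq:B1} to $B_2f$ and $B_2g$, and take $B=B_1B_2$.
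\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent
The entries of $M$ are averages of the diagonal, so they may vanish although the diagonal is large.
Signs can be corrected rectangle by rectangle only in the Hardy variables. We therefore rearrange
the Lebesgue variables, from the outermost one inward, so that the diagonal converges in $L^1$ in
these variables. After that, a map as in Lemma~\ref{lem:adm}(a) corrects the signs.

\subsection{Convergence along stopping times}

The following is a version with parameters of a lemma of Austin, Edgar and Ionescu
Tulcea~\cite{AEI}.

\begin{lem}\label{lem:stop}
Let $\mathbb K$ be a compact metric space. Let $\xi_n:[0,1)^s\times[0,1)\to\mathbb K$, $n\ge0$, be
measurable, with $\xi_n(y,\cdot)$ constant on each interval of $\D_n$. There is a measurable
function $\xi$ with values in $\mathbb K$ that has the following property. For all $N$ and
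$\theta>0$ there are finite partitions $\mathscr P_y$ of $[0,1)$ into dyadic intervals of length at
most $2^{-N}$, such that $y\mapsto\mathscr P_y$ is a step function and the function
\[
  \xi_{\mathscr P}(y,z)=\xi_{\lev L}(y,z),\qquad z\in L\in\mathscr P_y,
\]
satisfies $\dist(\xi_{\mathscr P},\xi)<3\theta$ outside a set of measure $3\theta$.
\end{lem}

\begin{proof}
Take a refining sequence of finite Borel partitions of $\mathbb K$ with mesh tending to $0$. Given
$(y,z)$, select from each partition the first cell that lies in the previously selected cell and
contains $\xi_n(y,z)$ for infinitely many $n$. The closures of these cells shrink to a cluster point
$\xi(y,z)$ of the sequence, and $\xi$ is measurable.

Choose a $\mathbb K$-valued step function $\zeta$ with $\dist(\zeta,\xi)<\theta$ outside a set of
measure $\theta$. Choose $N'\ge N$ so that $\zeta(y,\cdot)$ is constant on the intervals of
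$\D_{N'}$. Outside the exceptional set, the stopping time
\[
  \sigma=\min\{n\ge N':\dist(\xi_n,\zeta)<2\theta\}
\]
is finite. So for large $N''$ we have $\dist(\xi_{\min(\sigma,N'')},\xi)<3\theta$ outside a set of
measure $2\theta$. For each $y$, the stopping intervals of $\min(\sigma,N'')$ form a partition
$\mathscr P_y$. It is a measurable function of $y$ with finitely many values, and a change on a set
of measure $\theta$ makes it a step function.
\end{proof}

\subsection{Stabilizing the diagonal in the Lebesgue variables}

Let $\beta$ be a bounded form and $0\le s\le m$. Write $y=(y_1,\dots,y_s)$, and let $u,v$ belong to
the tensor product of the $V_k$ over the remaining variables. By~\eqref{eq:Lbound} there is a
bounded density $\Phi_s(u,v;\cdot)$ with
\[
  \Lambda_{\kappa_s}(u,v;E)=\int_E\Phi_s(u,v;y)\dif y.
\]
Here $\Phi_0=\beta$, and $\Phi_s$ depends only on $\beta$ and $\U_{k_1},\dots,\U_{k_s}$. We choose
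representatives on a basis and extend them bilinearly. By considering rational coefficients, we see
that for almost every $y$ and all elementary tensors,
\begin{equation}\label{eq:Phi}
  \Bigl|\Phi_s\Bigl(\bigotimes u_k,\bigotimes v_k;y\Bigr)\Bigr|
  \le\|\beta\|\prod\|u_k\|_k\|v_k\|_k'.
\end{equation}

Suppose that $A$ and $A'$ act on the remaining variables through linear maps $A_y$ and $A_y'$, where
$A_yu$ and $A_y'v$ are step functions of $y$ for all $u,v$. On sufficiently small rectangles these
step functions are constant. Hence the density of the form $\beta(A\,\cdot,A'\,\cdot)$ is
\begin{equation}\label{eq:local}
  \Phi_s(A_yu,A_y'v;y).
\end{equation}

Call $\beta$ \emph{$s$-large} if $\U_{k_1},\dots,\U_{k_s}$ can be chosen so that
$|\Phi_s(h_Q,h_Q;y)|\ge\delta|Q|$ for almost every $y$ and every dyadic rectangle $Q$ in the
remaining variables.

\begin{pro}\label{pro:stab}
If $s<m$ and $\beta$ is $s$-large, then there is an admissible map $U$ such that
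$\beta'=\beta(U\cdot,U\cdot)$ is $(s+1)$-large.
\end{pro}

\begin{proof}
Write $z=y_{s+1}$. Let $Q_1,Q_2,\dots$ enumerate the dyadic rectangles in the variables other than
$y$ and $z$, with repetitions if there is only one. For each such rectangle $Q$ put
\[
  \gamma_y^Q(u,v)=\frac{\Phi_s(u\otimes h_Q,v\otimes h_Q;y)}{|Q|},\qquad
  \xi_n^Q(y,z)=\frac{\gamma^Q_y(h_L,h_L)}{|L|}\quad(z\in L\in\D_n).
\]
For almost every $y$, \eqref{eq:Phi} shows that $\gamma_y^Q$ is a $k_{s+1}$-form with bound
$\|\beta\|$, and $\delta\le|\xi^Q_n|\le\|\beta\|$. Apply Lemma~\ref{lem:stop} to
$\xi_n=(\xi_n^Q)_Q$, with $\mathbb K$ the countable product of copies of
$\{t:\delta\le|t|\le\|\beta\|\}$. We obtain functions $\xi^Q$ with $|\xi^Q|\ge\delta$.

\step{Selecting partitions and signs}
Let $N_1=0$, and suppose that $N_i$ has been chosen. Lemma~\ref{lem:stop} gives partitions
$\mathscr P_y$ which refine $\D_{N_i}$, have mesh as small as we please, and satisfy
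\[
  \|\xi^Q_{\mathscr P}-\xi^Q\|_{L^1}<1/i,\qquad Q=Q_1,\dots,Q_i.
\]
Put $\rho_{i,y}=\sum_{L\in\mathscr P_y}\varepsilon_Lh_L$. If the mesh is small enough, then
Lemma~\ref{lem:var} and Fubini's theorem give signs $\varepsilon_L$, independent of $y$, such that
\[
  \sum_{J\in\D_{N_i}}\int\Bigl|\gamma_y^Q(\one_J\rho_{i,y},\one_J\rho_{i,y})
  -\int_J\xi^Q_{\mathscr P}(y,z)\dif z\Bigr|\dif y<1/i,\qquad Q=Q_1,\dots,Q_i.
\]
Choose $N_{i+1}>N_i$ so that every $\rho_{i,y}$ is constant on the intervals of $\D_{N_{i+1}}$.
Define
\[
  \zeta_i^Q(y,z)=\frac{\gamma_y^Q(\one_J\rho_{i,y},\one_J\rho_{i,y})}{|J|},\qquad
  z\in J\in\D_{N_i}.
\]
For large $i$, the function $\zeta_i^Q$ is within $2/i$ in $L^1$ of the average of $\xi^Q$ over
$\D_{N_i}$ in the variable $z$. Therefore
\begin{equation}\label{eq:zeta}
  \zeta_i^Q\to\xi^Q\quad\text{in }L^1([0,1)^{s+1}),\text{ for every }Q.
\end{equation}

\step{The rearrangement}
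Let $\phi_{1,y}$ be the identity. The function $\rho_{i,y}$ takes the values $\pm1$ and has mean
zero on each interval of $\D_{N_i}$. So, given $\phi_{i,y}$, we can choose a permutation
$\phi_{i+1,y}$ of $\D_{N_{i+1}}$ as follows. For each $J\in\D_{N_i}$ it maps the intervals inside
$J^\pm$ onto those inside $\phi_{i,y}(J)\cap\{\rho_{i,y}=\pm1\}$. It can be chosen as a step
function of $y$. The admissible map $U$ of Lemma~\ref{lem:adm}(b) then satisfies
\[
  U_yh_J=\one_{\phi_{i,y}(J)}\rho_{i,y},\qquad J\in\D_{N_i}.
\]

Let $\widetilde\xi_n^Q$ be defined from $\beta'$ as $\xi_n^Q$ was from $\beta$.
By~\eqref{eq:local},
\[
  U_y\bigl(\widetilde\xi^Q_{N_i}(y,\cdot)\bigr)=\zeta_i^Q(y,\cdot).
\]
Each $U_y$ is linear and preserves distributions. So~\eqref{eq:zeta} shows that
$(\widetilde\xi^Q_{N_i})_i$ is a Cauchy sequence in $L^1$, and that
$\int(\delta-|\widetilde\xi^Q_{N_i}|)_+\to0$. Its limit $\widetilde\xi^Q$ therefore has modulus at
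least $\delta$ almost everywhere.

Let $\U_{k_{s+1}}$ be a free ultrafilter containing $\{N_i:i\ge2\}$. By~\eqref{eq:Lambda}, the
density $\Phi_{s+1}(h_Q,h_Q;\cdot)$ of $\beta'$ equals $|Q|\widetilde\xi^Q$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<\theta<1/2$ with $(1-2\theta)^{-1}\le1+\eta$. By~\eqref{eq:large}, the form
$\langle Tf,g\rangle$ is $0$-large. After $m$ applications of Proposition~\ref{pro:stab}, we have an
admissible map $U$ such that $\langle TUf,Ug\rangle$ is $m$-large. Fix the corresponding
ultrafilters, and take any free ultrafilters for the Hardy variables. Let $\Phi_m$ be the density of
this form.

For each $K\in\D^H$ we have $|\Phi_m(h_K,h_K;\cdot)|\ge\delta|K|$ almost everywhere. So there is a
step function $\psi_K$ with $|\psi_K|\le1$ and
\[
  \operatorname{Re}\int\psi_K(y)\,\Phi_m(h_K,h_K;y)\dif y\ge(1-\theta)\delta|K|.
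\]
Let $W$ be the map of Lemma~\ref{lem:adm}(a), and put $\beta(f,g)=\langle TUWf,Ug\rangle$.
By~\eqref{eq:local}, the integral above equals $\Lambda_{\kappa_m}(h_K,h_K;[0,1)^m)$ for $\beta$.
Summing over $K$ and taking the remaining limits in~\eqref{eq:Lambda}, we get
\[
  \operatorname{Re}\lambda_{(\tau,\kappa_m)}\ge(1-\theta)\delta
  \qquad\text{for every ordering $\tau$ of $H$.}
\]
The multiplier $M$ of Theorem~\ref{thm:reduction} is thus invertible on $Z$, and
Lemma~\ref{lem:adm}(a) gives $\|M^{-1}\|\le1/((1-\theta)\delta)$.

Take $B$ from Theorem~\ref{thm:reduction} with error $\theta\delta$. The operators $R=UWB$ and
$S_0=B^tU^t$ are contractions, and
\begin{equation}\label{eq:final}
  |\langle(S_0TR-M)f,g\rangle|\le\theta\delta\|f\|\|g\|_*,\qquad f,g\in V.
\end{equation}
By~\eqref{eq:norming}, $\|S_0TR-M\|\le\theta\delta$. Hence $S_0TR$ is invertible, and its inverse
has norm at most $1/((1-2\theta)\delta)$. With $S=(S_0TR)^{-1}S_0$ we have $STR=I_Z$ and
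$\|R\|\|S\|\le(1+\eta)/\delta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:nonsep} and~\ref{thm:primary}}\label{sec:other}

\noindent
An operator on a non-separable space need not be determined by its matrix. We remove this difficulty
with an uncountable family of almost disjoint subtrees, in the spirit of Whitley's argument~\cite{W}
for $\ell^\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:nonsep}]
Take $X_k=L^{p_k}$ and $H=\{1,\dots,d\}$, so that $V\subset\widehat H^{\bar p}$ isometrically. By
monotone convergence, $\|f\|=\sup_N\|P_Nf\|$. Hence~\eqref{eq:norming} holds on
$\widehat H^{\bar p}$, and an admissible map $B$ extends to a contraction there by
$\langle Bf,g\rangle=\langle f,B^tg\rangle$. For each bounded functional $\ell$ and each
$f=\sum a_Qh_Q$, unconditionality gives $\sum|a_Q\ell(h_Q)|\le\|\ell\|\|f\|$.

\step{Operators determined by their matrix}
Suppose that
\begin{equation}\label{eq:normal}
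  \langle Tf,g\rangle=\sum_Qa_Q\langle Th_Q,g\rangle,\qquad
  f=\sum_Q a_Qh_Q\in\widehat H^{\bar p},\quad g\in V.
\end{equation}
The proof of Theorem~\ref{thm:main}, up to~\eqref{eq:final}, uses only the form
$\langle Tf,g\rangle$ on $V\times V$. Since $m=0$, the map $R=WB_1$ sends the $h_Q$ to combinations
of pairwise disjoint finite sets of Haar functions. So~\eqref{eq:normal} implies
$\langle S_0TRf,g\rangle=\lim_N\langle S_0TRP_Nf,g\rangle$. Thus~\eqref{eq:final} holds for all
$f\in\widehat H^{\bar p}$, and the proof concludes as before.

\step{Passing to subtrees}
Let $\Pi=\{k:p_k=\infty\}$ and $\alpha\in\{0,1\}^{\mathbb N}$. If $I\in\D_j$ has the binary digits
$i_1,\dots,i_j$, let $I^\alpha\in\D_{2j}$ have the digits $i_1,\alpha_1,\dots,i_j,\alpha_j$. For a
rectangle $Q$, let $Q^\alpha$ result from replacing $I_k$ by $I_k^\alpha$ for each $k\in\Pi$. Define
\[
  B_\alpha\sum a_Qh_Q=\sum a_Qh_{Q^\alpha},\qquad A_\alpha\sum a_Qh_Q=\sum a_{Q^\alpha}h_Q.
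\]
The map $I\mapsto I^\alpha$ preserves inclusion and disjointness. So, for finite sums, the supremum
in a variable $x_k$ with $k\in\Pi$ runs over the same chains of intervals before and after applying
$B_\alpha$. Hence $B_\alpha$ is an isometry and $A_\alpha$ is a contraction. The operator
$A_\alpha TB_\alpha$ again satisfies~\eqref{eq:large}, and it remains to find $\alpha$ for which it
satisfies~\eqref{eq:normal}.

There are only countably many functionals $\langle T\cdot,h_Q\rangle$. It therefore suffices to
prove the following for each bounded functional $\ell$: for all but countably many $\alpha$,
\begin{equation}\label{eq:claim}
  \ell(f)=\sum_Qa_Q\ell(h_Q)\qquad\text{for all $f=\sum_Q a_Qh_Q$ in the range of $B_\alpha$.}
\end{equation}

\step{Removing the singular part}
Let $P_n^k$ delete the terms whose $k$th side has level at least $n$. Fix $k\in\Pi$ and $N$. Let
$Y_\alpha$ be the set of those $f$ in the range of $B_\alpha$ with $P_N^lf=f$ for all $l\in\Pi$,
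$l<k$. We show that, with countably many exceptional $\alpha$,
\begin{equation}\label{eq:tail}
  \lim_n\ell(P_n^kf)=\ell(f),\qquad f\in Y_\alpha.
\end{equation}

Otherwise there are $c>0$ and, for uncountably many $\alpha$, vectors $f_\alpha\in Y_\alpha$ with
$\|f_\alpha\|\le1$ and $\limsup_n|\ell(f_\alpha-P^k_nf_\alpha)|>c$. Let
$G_\alpha(x_1,\dots,x_{k-1})$ be the iterated norm of $\Sq f_\alpha$ in the variables
$x_k,\dots,x_d$. It is constant on the intervals of $\D_N$ in each $x_l$ with $l\in\Pi$. So the
$G_\alpha$ lie in a separable subspace of $L^{p_1}(\cdots(L^{p_{k-1}}))$; they are scalars if $k=1$.
Choose distinct $\alpha^{(1)},\alpha^{(2)},\dots$ with
$\sum_i\|G_{\alpha^{(i+1)}}-G_{\alpha^{(i)}}\|\le1$.

If $\alpha\ne\alpha'$, then $I^\alpha\cap J^{\alpha'}=\emptyset$ whenever $I$ and $J$ are small
enough. Given $\nu$, we can therefore choose tails
$g_i=f_{\alpha^{(i)}}-P^k_{n_i}f_{\alpha^{(i)}}$, $i\le\nu$, such that $|\ell(g_i)|>c$ and the
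$\Sq g_i$ are supported on disjoint sets in the variable $x_k$. Since $p_k=\infty$, suitable
unimodular scalars $c_i$ give
\[
  c\nu\le\|\ell\|\,\Bigl\|\sum_{i\le\nu}c_ig_i\Bigr\|
  \le\|\ell\|\,\bigl\|\max_{i\le\nu}G_{\alpha^{(i)}}\bigr\|\le2\|\ell\|.
\]
This is false for large $\nu$, which proves~\eqref{eq:tail}.

Discard the exceptional $\alpha$ for all $k\in\Pi$ and all $N$. Apply~\eqref{eq:tail} to the indices
of $\Pi$ in increasing order. This expresses $\ell(f)$ as an iterated limit of the values of $\ell$
at truncations of $f$ whose levels are bounded in every variable from $\Pi$. The Haar series of such
a truncation converges in norm, by dominated convergence. Since $\sum a_Q\ell(h_Q)$ converges
absolutely, \eqref{eq:claim} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
Fix any free ultrafilters, and apply Theorem~\ref{thm:reduction} to the form $\langle Tf,g\rangle$.
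As $H$ has at most one element, $M=\lambda(T)I_Z$ for a scalar $\lambda(T)$. This scalar is linear
in $T$, and $\lambda(I_Z)=1$. Replacing $T$ by $I_Z-T$ if necessary, we may assume that
$|\lambda(T)|\ge1/2$. For each $\theta>0$ there is an admissible $B$ with
$\|B^tTB-\lambda(T)I_Z\|\le\theta$. For small $\theta$ this gives the factorization with constant
$2+\eta$.

Now let $X_1=L^p$, and read $\ell^p$ as $c_0$ if $p=\infty$. Rescale the variable $x_1$ from $[0,1)$
to each of the intervals $[2^{-i},2^{-i+1})$, $i\ge1$. The resulting copies of $Z$ span a copy of
$\ell^p(Z)$, which is complemented:
\begin{itemize}
\item if $1\in H$, it is the range of a Haar multiplier in $x_1$ with entries $0$ and $1$;
\item if $1\notin H$ and $p<\infty$, it is all of $Z$;
\item if $1\notin H$ and $p=\infty$, it is the kernel of the projection
  $f\mapsto f(0,x_2,\dots,x_d)$.
\end{itemize}
Pe{\l}czy\'nski's decomposition method~\cite{P} shows that $Z$ is isomorphic to $\ell^p(Z)$. It then
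shows that a complemented subspace of $Z$ which contains a complemented copy of $Z$ is isomorphic to
$Z$.

If $T$ is a projection, the first assertion provides such a copy in the range of $T$ or of $I_Z-T$.
So $Z$ is primary. Finally, $Z^0=Z$ if $m=0$. If $m\ge1$, then $Z^0$ contains the range of the map
$B_2$ from the proof of Theorem~\ref{thm:reduction}. This range is a copy of $Z$ and is complemented
by $B_2B_2^t$. Hence $Z^0$ is isomorphic to $Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A.~Acuaviva and P.~Acuaviva, \emph{Mathematical discovery in the wild: AI-guided proofs
in Banach space theory}, arXiv:2607.17388.

\bibitem{A} A.~D.~Andrew, \emph{Perturbations of Schauder bases in the spaces $C(K)$ and $L^p$,
$p>1$}, Studia Math. 65 (1979).

\bibitem{AEI} D.~G.~Austin, G.~A.~Edgar and A.~Ionescu Tulcea, \emph{Pointwise convergence in terms
of expectations}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 30 (1974), 17--26.

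\bibitem{C} M.~Capon, \emph{Primarit\'e de $L^p(L^r)$, $1<p,r<\infty$}, Israel J. Math. 42 (1982).

\bibitem{GG} J.~L.~B.~Gamlen and R.~J.~Gaudet, \emph{On subsequences of the Haar system in
$L_p[0,1]$}, Israel J. Math. 15 (1973).

\bibitem{LLM} N.~J.~Laustsen, R.~Lechner and P.~F.~X.~M\"uller, \emph{Factorization of the identity
through operators with large diagonal}, J. Funct. Anal. 275 (2018); arXiv:1509.03141.

\bibitem{L} R.~Lechner, \emph{Factorization in $SL^\infty$}, Israel J. Math. 226 (2018);
arXiv:1611.00622.

\bibitem{LMMS1} R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht, \emph{Strategically
reproducible bases and the factorization property}, Israel J. Math. 238 (2020); arXiv:1809.09423.

\bibitem{LMMS2} R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht, \emph{The space
$L_1(L_p)$ is primary for $1<p<\infty$}, Forum Math. Sigma 10 (2022).

\bibitem{LMMS3} R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht, \emph{Multipliers on
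bi-parameter Haar system Hardy spaces}, Math. Ann. 390 (2024); arXiv:2310.13089.

\bibitem{LS} R.~Lechner and T.~Speckhofer, \emph{Factorization in Haar system Hardy spaces},
arXiv:2310.10572.

\bibitem{Ma} B.~Maurey, \emph{Sous-espaces compl\'ement\'es de $L^p$, d'apr\`es P.~Enflo},
S\'eminaire Maurey--Schwartz 1974--1975.

\bibitem{Mu} P.~F.~X.~M\"uller, \emph{Orthogonal projections on martingale $H^1$ spaces of two
parameters}, Illinois J. Math. 38 (1994).

\bibitem{N} Kh.~V.~Navoyan, \emph{Factorization property in rearrangement invariant spaces},
arXiv:2304.00383.

\bibitem{P} A.~Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960).

\bibitem{W} R.~Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly 73 (1966).

\end{thebibliography}

\end{document}
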